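\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\p}{\partial}

\title[The Quasilinear Benney System]{Global Well-posedness and Stability for the Quasilinear Benney System}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Quasilinear Benney system, Schr\"odinger--Burgers system, entropy solutions, well-posedness, stability of travelling waves.}

\begin{document}
\maketitle

\begin{quote}
{\small {\bfseries Abstract.} We study the cubic Schr\"odinger equation coupled to a scalar conservation law on the line. For every $C^2$ flux, the Cauchy problem is locally well-posed in the class of entropy solutions with data in $H^1\times L^\infty$. For every nonlinear polynomial flux the solutions are global, with no condition on the size of the data or on the signs of the coefficients. This settles the well-posedness problem for the Schr\"odinger--Burgers system. For that system we also construct a family of solitary waves and prove that they are orbitally stable under perturbations which may contain shocks.\par}
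\end{quote}

\section{Introduction}

This paper concerns the following quasilinear form of Benney's model \cite{Be} of short waves travelling on a long wave:
\begin{equation}\label{B}
\begin{cases}
iu_t+u_{xx}=uv+\beta|u|^2u, & x\in\R,\ t>0,\\
v_t+f(v)_x=(|u|^2)_x,\\
u(0)=u_0,\quad v(0)=v_0.
\end{cases}
\end{equation}
The short wave $u$ is complex, the long wave $v$ is real, $\beta\in\R$, and the flux $f\in C^2(\R)$ is normalized by $f(0)=0$. For $f(v)=av^2$, $a\ne0$, this is the \emph{Schr\"odinger--Burgers system}. Arbitrary nonzero real constants in front of $uv$ and $(|u|^2)_x$ can be removed by rescaling $u$ and $v$ and, if necessary, reflecting $x$. These changes take polynomial fluxes to polynomial fluxes.

We write $\|\cdot\|_p$ for the norm of $L^p(\R)$, $L^p_TX=L^p(0,T;X)$, $Q_T=[0,T]\times\R$ and $\rho=|u|^2$. Put
\begin{align}
E(u,v)&=\int_\R\Bigl(|u_x|^2+v|u|^2+\tfrac\beta2|u|^4\Bigr)dx,\\
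P(u)&=\operatorname{Im}\int_\R u\bar u_x\,dx .
\end{align}
Smooth decaying solutions conserve $\|u\|_2$, $P+\frac12\int v^2$ and $E-\int F(v)$, where $F'=f$ and $F(0)=0$. Smoothness is lost in general, already when $u=0$. For the Burgers flux the third quantity is not coercive, and shocks can change it in either direction.

\subsection{Some known results}
For linear $f$ the system is semilinear. Its Cauchy problem on the line was solved in \cite{TH,BOP,GTV}, and Lauren\c cot \cite{La} proved the stability of its solitary waves. On the torus, Angulo, Corcho and Hakkaev \cite{ACH} obtained local well-posedness down to $H^{1/2}\times L^2$ and the stability of dnoidal waves. The Burgers term has also been studied in the presence of Benjamin--Ono dispersion; see the recent paper \cite{DFo}.

Less is known when $f$ is nonlinear and the long wave has no dispersion. Dias, Figueira and Oliveira \cite{DFO1} constructed local strong solutions, and such solutions can break down \cite{ADFO}. Dias and Figueira \cite{DF} proved the existence of global weak solutions for $f(v)=av^2-bv^3$ with $b>0$, where the sign of $b$ makes the energy coercive. Dias, Figueira and Frid \cite{DFF} treated more general conservation laws, but with a modified coupling which is switched off for large $|v|$. These weak solutions are obtained by compactness and, to our knowledge, no uniqueness theorem for solutions with shocks is available.

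Amorim, Dias, Figueira and LeFloch \cite{ADFL} state the well-posedness of the Schr\"odinger--Burgers system as an open problem, and prove a linearized stability theorem for a shock. For a cubic flux, solitary waves and their linearized stability are studied in \cite{DFO2}.

\subsection{Main results}
We address two questions:
\begin{itemize}
\item existence for all time, uniqueness and continuous dependence of entropy solutions with large data;
\item existence of solitary waves, and their nonlinear stability among entropy solutions.
\end{itemize}

\begin{definition}[Entropy Solution]
A function $v\in L^\infty(Q_T)\cap C([0,T];L^1_{loc})$ is an entropy solution of $v_t+f(v)_x=g$ if
\begin{equation}\label{ent}
\eta(v)_t+q(v)_x\le\eta'(v)g
\end{equation}
in distributions, for every convex $\eta\in C^1(\R)$, with $q'=\eta'f'$. A pair $(u,v)$ is an entropy solution of \eqref{B} on $[0,T]$ if $u\in L^\infty_TH^1\cap C([0,T];L^2)$, the first equation holds in distributions, $v$ is an entropy solution with $g=(|u|^2)_x$, and the initial conditions hold.
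\end{definition}

\begin{theorem}[Local Well-Posedness]\label{T1}
Let $f\in C^2(\R)$ and $\beta\in\R$.
\begin{enumerate}
\item[(a)] For $(u_0,v_0)\in H^1\times L^\infty$ there is an entropy solution on an interval $[0,T]$, where $T>0$ depends only on $f$, $\beta$ and a bound for $\|u_0\|_{H^1}+\|v_0\|_\infty$.
\item[(b)] Every entropy solution on $[0,T]$ satisfies $u\in C([0,T];H^1)$ and $u_x\in L^4_TL^\infty$.
\item[(c)] Let $(u_j,v_j)$, $j=1,2$, be entropy solutions on any interval $[0,T]$, with $\|u_j\|_{L^\infty_TH^1}+\|v_j\|_{L^\infty(Q_T)}\le R$. Then, for $0\le t\le T$,
\begin{multline*}
\|u_1(t)-u_2(t)\|_{H^1}+\|v_1(t)-v_2(t)\|_1\\
\le C_{R,T}\bigl(\|u_1(0)-u_2(0)\|_{H^1}+\|v_1(0)-v_2(0)\|_1\bigr).
\end{multline*}
In particular, entropy solutions are unique.
\end{enumerate}
\end{theorem}

The starting point is the observation behind the bilinear estimate for $uv$ in \cite{ACH}. A long wave without dispersion oscillates too slowly in time to excite Schr\"odinger waves of its own high frequency. Hence $u$ can be one derivative smoother than $v$. In \cite{ACH} slowness is measured by the norm of $H^{1/2}_tH^s_x$, and a moving shock does not belong to $H^{1/2}_tL^2_x$, even locally. We measure it instead by the relation $v_t=h_x$ with $h$ bounded, and gain the derivative through the unknown $u_x-Vu$, where $V_x+V=v$. This unknown is a time-dependent version of the quasi-derivative used for Sturm--Liouville operators with singular potentials \cite{SS}. The resulting estimates need only the $L^1$ distance between two long waves, which is the distance controlled by Kruzhkov's theory.

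For the global theory we assume that there are $p\ge0$, $r>p-2$ and $C,s_0>0$ such that
\begin{equation}\label{F}
f'(s)\le C|s|^p,\qquad |f''(s)|\ge C^{-1}|s|^r\qquad\text{for }|s|\ge s_0 .
\end{equation}
Every polynomial of degree $n\ge2$ satisfies \eqref{F}, with $p=n-1$ and $r=n-2$.

\begin{theorem}[Global Well-Posedness]\label{T2}
Assume \eqref{F}, and let $\beta\in\R$. For every $(u_0,v_0)\in H^1\times L^\infty$ the entropy solution exists for all $t\ge0$, and
\[
\|u(t)\|_{H^1}+\|v(t)\|_\infty\le C(1+t)^{\ell}.
\]
Here $\ell$ depends only on $p$ and $r$, and $C$ only on $f$, $\beta$ and a bound for $\|u_0\|_{H^1}+\|v_0\|_\infty$. If also $v_0\in L^2$, then
\[
\sup_{t\ge0}\bigl(\|u(t)\|_{H^1}+\|v(t)\|_2+\|v(t)\|_\infty\bigr)<\infty .
\]
\end{theorem}

The proof uses a second tool of \cite{ACH}, the combination of energy and momentum associated with a speed $c$. We choose $c$ larger than every characteristic speed attained by the solution. The part of the functional which involves only $v$ is then a convex entropy, so shocks can only decrease it. This bounds $\|u\|_{H^1}$ in terms of $\|v\|_\infty$. A De Giorgi iteration gives a bound in the other direction, and the two together close. Iterations of this type were used for conservation laws by Silvestre \cite{Si}; ours rests on $L^1$ contraction and Oleinik's inequality.

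Finally, let $f(v)=av^2$ with $a>0$, and let $\beta\le0$. For each $c>0$ and $\sigma>0$ we construct in Section 4 a solitary wave
\begin{equation}\label{tw}
u=e^{i(\sigma+c^2/4)t}\,\Phi(x-ct),\qquad v=\Psi(x-ct),
\end{equation}
where $\Phi=e^{icx/2}\varphi_\sigma$ with $\varphi_\sigma>0$, and $\Psi=\bigl(c-\sqrt{c^2+4a\varphi_\sigma^2}\,\bigr)/2a$. The distance to its orbit is
\[
\operatorname{dist}(u,v)=\inf_{\gamma,x_0\in\R}\bigl(\|u-e^{i\gamma}\Phi(\cdot-x_0)\|_{H^1}+\|v-\Psi(\cdot-x_0)\|_2\bigr).
\]

\begin{definition}[Non-Linear Stability]
The wave $(\Phi,\Psi)$ is orbitally stable at level $k>0$ if for each $\varepsilon>0$ there is $\delta>0$ with the following property. Whenever
\[
\|u_0-\Phi\|_{H^1}+\|v_0-\Psi\|_2\le\delta,\qquad\|v_0-\Psi\|_\infty\le k,
\]
the entropy solution satisfies $\operatorname{dist}(u(t),v(t))\le\varepsilon$ for all $t\ge0$.
\end{definition}

\begin{theorem}[Stability Theory]\label{T3}
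Let $f(v)=av^2$, $a>0$ and $\beta\le0$. For all $c,\sigma>0$, the wave \eqref{tw} is orbitally stable at every level $k<c/(2a)$.
\end{theorem}

The number $c/(2a)$ is the value of $v$ whose characteristic speed equals $c$. Thus the perturbations may contain jumps of size comparable to it.

\section{Local theory}

We solve the two equations one after the other and show that the resulting map is a contraction. The work lies in the linear Schr\"odinger equation whose potential is a discontinuous long wave.

\subsection{Estimates for the coupling terms}
We first state the two classical results that we use. The first is due to Kruzhkov \cite{Kr}; see \cite{BK} for sources that are only integrable in time, and \cite{Da} for Oleinik's inequality (c).

\begin{lemma}\label{K}
Let $v_0\in L^\infty$ and $g\in L^1_TL^\infty$. The equation $v_t+f(v)_x=g$ has a unique entropy solution with $v(0)=v_0$. For $0\le s<t\le T$ the following hold.
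\begin{enumerate}
\item[(a)] $\operatorname{ess\,sup}(\pm v(t))\le\operatorname{ess\,sup}(\pm v(s))+\int_s^t\|g\|_\infty$.
\item[(b)] If $\bar v$ is an entropy solution with source $\bar g\in L^1_TL^\infty$, then
\[
\int(v-\bar v)_+(t)\,dx\le\int(v-\bar v)_+(s)\,dx+\int_s^t\!\!\int_{\{v\ge\bar v\}}(g-\bar g)_+ .
\]
In particular, $\|(v-\bar v)(t)\|_1\le\|(v-\bar v)(s)\|_1+\int_s^t\|g-\bar g\|_1$.
\item[(c)] If $g=0$ and $\pm f''\ge\kappa>0$ on an interval containing the values of $v$, then $\pm v_x(t)\le1/(\kappa(t-s))$ in distributions.
\end{enumerate}
\end{lemma}

Let $L=i\p_t+\p_x^2$ and
\[
\|z\|_S=\|z\|_{L^\infty_TL^2}+\|z\|_{L^4_TL^\infty},\qquad\|u\|_{S^1}=\|u\|_S+\|u_x\|_S .
\]
We denote by $S^1$ the Banach space of those $u\in C([0,T];H^1)$ for which the last norm is finite. The second classical result is the one-dimensional Strichartz estimate \cite[Section 2.3]{Ca}.

\begin{lemma}\label{St}
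Let $z\in L^\infty_TL^2$ solve $Lz=F_1+F_2$ in distributions, with $F_1\in L^1_TL^2$ and $F_2\in L^{4/3}_TL^1$. Then $z\in C([0,T];L^2)$ and
\[
\|z\|_S\le C\bigl(\|z(0)\|_2+\|F_1\|_{L^1_TL^2}+\|F_2\|_{L^{4/3}_TL^1}\bigr),
\]
with an absolute constant $C$.
\end{lemma}

We call $(v,h)$ a \emph{slow potential} if $v,h\in L^\infty(Q_T)$ are real, $v\in C([0,T];L^1_{loc})$ and $v_t=h_x$. Taking $\eta(s)=\pm s$ in \eqref{ent}, we see that every entropy solution of \eqref{B} gives a slow potential, with $h=\rho-f(v)$. Define
\[
\Gamma\phi(x)=\int_{-\infty}^xe^{\xi-x}\phi(\xi)\,d\xi .
\]
Then $(\Gamma\phi)_x=\phi-\Gamma\phi$. The operator $\Gamma$ has norm at most one on $L^1$, on $L^\infty$, and from $L^1$ to $L^\infty$. For a slow potential, the function $V=\Gamma v$ is bounded and Lipschitz on $Q_T$, because
\begin{equation}\label{V}
V_x=v-V,\qquad V_t=h-\Gamma h .
\end{equation}

\begin{lemma}\label{lin}
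Let $(v,h)$ be a slow potential, $u_0\in H^1$ and $G\in L^1_TH^1$. The problem
\[
Lu=vu+G,\qquad u(0)=u_0,
\]
has a unique solution in $C([0,T];L^2)$. It belongs to $S^1$, and $z=u_x-Vu$ satisfies
\begin{equation}\label{z}
Lz=B_1u_x+B_0u+G_x-VG,
\end{equation}
where
\[
B_1=2V-v,\qquad B_0=v-V-Vv-i(h-\Gamma h).
\]
Moreover, there are absolute constants $c_0,C_0>0$ such that, if $A\ge\max\{1,\|v\|_{L^\infty(Q_T)}\}$ and $T(A+\|h\|_{L^\infty(Q_T)})\le c_0$, then
\begin{equation}\label{linest}
\|u\|_{S^1}\le C_0A\bigl(\|u_0\|_{H^1}+\|G\|_{L^1_TH^1}\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Existence and uniqueness in $C([0,T];L^2)$ follow from Duhamel's formula, since $v$ is bounded. By subdividing the interval we may assume the smallness condition on $T$.

Suppose first that $u\in L^\infty_TH^1$, so that $u_t\in L^1_TH^{-1}$. Multiplication by $V(t)$ is bounded on $H^{-1}$, uniformly in $t$. Mollifying $u$ in $x$, we therefore obtain the product rule
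\[
L(Vu)=iV_tu+V(vu+G)+(V_xu)_x+V_xu_x .
\]
We subtract this from $Lu_x=(vu)_x+G_x$. The two terms which are not functions combine into
\[
\bigl((v-V_x)u\bigr)_x=(Vu)_x=V_xu+Vu_x ,
\]
and \eqref{z} follows from \eqref{V}.

We have $|V|\le A$, $|B_1|\le3A$ and $|B_0|\le3A^2+2\|h\|_{L^\infty}$. So the right side of \eqref{z} lies in $L^1_TL^2$. Lemma \ref{St}, applied to $u$ and to $z$, gives $u\in S^1$. If $\mathcal N$ denotes the bracket in \eqref{linest}, it also gives
\begin{align*}
\|u\|_S&\le C\bigl(\mathcal N+TA\|u\|_S\bigr),\\
\|u_x\|_S&\le A\|u\|_S+C\bigl(A\mathcal N+TA\|u_x\|_S+T(A^2+\|h\|_{L^\infty})\|u\|_S\bigr).
\end{align*}
For small $c_0$ these imply \eqref{linest}.

It remains to show that $u\in L^\infty_TH^1$. Mollify $v$ and $h$ in $x$. The pair $(v^\epsilon,h^\epsilon)$ is a slow potential with the same bounds, and $v^\epsilon\in L^\infty_TW^{1,\infty}$. The corresponding solution $u^\epsilon$ thus lies in $C([0,T];H^1)$ and satisfies \eqref{linest}. By the $L^2$ estimate and dominated convergence,
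\[
\|u^\epsilon-u\|_{L^\infty_TL^2}\le\|(v^\epsilon-v)u\|_{L^1_TL^2}\longrightarrow0 .
\]
Hence $u\in L^\infty_TH^1$.
\end{proof}

\begin{lemma}\label{diff}
For $j=1,2$, let $u_j$ be the solution in Lemma \ref{lin} associated with $(v_j,h_j)$ and $G_j$. Suppose that $\|v_j\|_{L^\infty}$, $\|h_j\|_{L^\infty}$, $\|u_j\|_{S^1}$ and $\|G_j\|_{L^1_TH^1}$ are at most $R$. There are $T_R\in(0,1]$ and $C_R$ such that, if $T\le T_R$, then $\|u_1-u_2\|_{S^1}\le C_R\mathcal D$, where
\begin{multline*}
\mathcal D=\|u_1(0)-u_2(0)\|_{H^1}+\|G_1-G_2\|_{L^1_TH^1}\\
+\|v_1-v_2\|_{L^\infty_TL^1}+T^{1/2}\|h_1-h_2\|_{L^\infty_TL^1}.
\end{multline*}
\end{lemma}

\begin{proof}
Put $w=u_1-u_2$, $y=v_1-v_2$ and $Y=\Gamma y$. We shall use H\"older's inequality in the form
\begin{equation}\label{H}
\|\phi\chi\|_{L^{4/3}_TL^1}\le T^{1/2}\|\phi\|_{L^\infty_TL^1}\|\chi\|_{L^4_TL^\infty}.
\end{equation}
Since $Lw=v_1w+yu_2+G_1-G_2$, Lemma \ref{St} and \eqref{H} give
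\[
\|w\|_S\le C_R(\mathcal D+T\|w\|_S).
\]
Let $B_{1,j}$, $B_{0,j}$ be the coefficients in \eqref{z} for $u_j$. The function $\zeta=z_1-z_2=w_x-V_1w-Yu_2$ satisfies
\begin{align*}
L\zeta={}&\bigl[B_{1,1}w_x+B_{0,1}w+(\p_x-V_1)(G_1-G_2)-YG_2\bigr]\\
&+\bigl[(B_{1,1}-B_{1,2})\p_xu_2+(B_{0,1}-B_{0,2})u_2\bigr].
\end{align*}
At each time $\|Y\|_1,\|Y\|_\infty\le\|y\|_1$, and
\[
\|B_{1,1}-B_{1,2}\|_1+\|B_{0,1}-B_{0,2}\|_1\le C_R\|y\|_1+2\|h_1-h_2\|_1 .
\]
We estimate the first bracket in $L^1_TL^2$ and the second by \eqref{H}. Since $\|\zeta(0)\|_2\le C_R\mathcal D$, this yields
\[
\|\zeta\|_S\le C_R(\mathcal D+T\|w\|_{S^1}).
\]
Finally, $\|w_x\|_S\le\|\zeta\|_S+R\|w\|_S+R\|y\|_{L^\infty_TL^1}$. Thus $\|w\|_{S^1}\le C_R(\mathcal D+T\|w\|_{S^1})$, and the lemma follows for small $T$.
\end{proof}

\subsection{Proof of the local theorem}
For $\tilde u\in S^1$ we have
\begin{equation}\label{src}
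\|(|\tilde u|^2)_x\|_{L^1_TL^\infty}\le2T^{1/2}\|\tilde u\|_{S^1}^2 .
\end{equation}
Let $v$ be the entropy solution with this source and datum $v_0$. Then $(v,|\tilde u|^2-f(v))$ is a slow potential. Let $u=\Theta(\tilde u)$ be the solution in Lemma \ref{lin} with $G=\beta|\tilde u|^2\tilde u$. Fixed points of $\Theta$ are entropy solutions of \eqref{B}.

Put $A=\|v_0\|_\infty+1$ and $R_0=C_0A(\|u_0\|_{H^1}+1)$, and let $\|\tilde u\|_{S^1}\le R_0$. If $T$ is small in terms of $A$ and $R_0$, then Lemma \ref{K}(a) and \eqref{src} give $|v|\le A$. It follows that $|h|\le R_0^2+\max_{[-A,A]}|f|$, and $\|G\|_{L^1_TH^1}\le CTR_0^3$. After decreasing $T$, \eqref{linest} gives $\|u\|_{S^1}\le R_0$. So $\Theta$ preserves the closed ball of radius $R_0$.

Now take two functions $\tilde u_j$ and two sets of data. Suppose that $\|\tilde u_j\|_{S^1}$, $\|u_j\|_{S^1}$ and $\|v_j\|_{L^\infty}$ are at most $R$, and put $D=\|\tilde u_1-\tilde u_2\|_{S^1}$. At each time $\||\tilde u_1|^2-|\tilde u_2|^2\|_{W^{1,1}}\le C_RD$. By Lemma \ref{K}(b),
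\[
\|v_1-v_2\|_{L^\infty_TL^1}\le\|v_1(0)-v_2(0)\|_1+C_RTD .
\]
Also
\[
\|h_1-h_2\|_{L^\infty_TL^1}\le C_R(D+\|v_1-v_2\|_{L^\infty_TL^1}),\qquad\|G_1-G_2\|_{L^1_TH^1}\le C_RTD .
\]
Lemma \ref{diff} gives, for $T$ small in terms of $R$,
\begin{multline}\label{contr}
\|u_1-u_2\|_{S^1}+\|v_1-v_2\|_{L^\infty_TL^1}\\
\le C_R\bigl(\|u_1(0)-u_2(0)\|_{H^1}+\|v_1(0)-v_2(0)\|_1+T^{1/2}D\bigr).
\end{multline}
For equal data this shows that $\Theta$ is a contraction, which proves (a).

If $(u,v)$ is any entropy solution, Lemma \ref{lin} applies with $h=\rho-f(v)$ and $G=\beta\rho u$. Hence $u\in S^1$, which is (b). By \eqref{src} and the uniqueness statements in Lemmas \ref{K} and \ref{lin}, $u$ is a fixed point of $\Theta$.

For (c), divide $[0,T]$ into intervals whose length is small in terms of $R$. On each of them \eqref{linest} bounds $\|u_j\|_{S^1}$ in terms of $R$. Apply \eqref{contr} with $\tilde u_j=u_j$, absorb the last term, and iterate over the intervals. \qed

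\begin{remark}\label{cont}
Each datum has a maximal entropy solution, defined on some interval $[0,T^*)$. If $T^*<\infty$, then $\|u(t)\|_{H^1}+\|v(t)\|_\infty\to\infty$ as $t\to T^*$.
\end{remark}

\section{Global theory}

\subsection{A Lyapunov functional}
We begin with the balance laws for the short wave. They hold exactly, in spite of the shocks.

\begin{lemma}\label{bal}
Every entropy solution satisfies $\|u(t)\|_2=\|u_0\|_2$ and
\[
P\Big|_0^t=-\int_0^t\!\!\int v\rho_x,\qquad E\Big|_0^t=\int_0^t\!\!\int f(v)\rho_x .
\]
\end{lemma}

\begin{proof}
A subscript $\epsilon$ denotes convolution in $x$ with a standard mollifier $j_\epsilon$ supported in $[-\epsilon,\epsilon]$. Put $G=vu+\beta\rho u\in L^\infty_TL^2$. Since $Lu_\epsilon=G_\epsilon$,
\[
\frac d{dt}\|u_\epsilon\|_2^2=2\operatorname{Im}\int G_\epsilon\bar u_\epsilon,\qquad
\frac d{dt}P(u_\epsilon)=-2\operatorname{Re}\int G_\epsilon\,\p_x\bar u_\epsilon .
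\]
Letting $\epsilon\to0$ gives the first two statements.

For the energy we use a commutator identity as in \cite{CET}:
\[
(vu)_\epsilon(x)-v_\epsilon(x)u_\epsilon(x)=\int j_\epsilon(\xi)v(x-\xi)\bigl[u(x-\xi)-u_\epsilon(x)\bigr]d\xi .
\]
The $L^2$ norm of this function is at most $2\epsilon\|v\|_\infty\|u_x\|_2$. Since $u$ and $\rho u$ are bounded in $H^1$, it follows that
\[
Lu_\epsilon=v_\epsilon u_\epsilon+\beta|u_\epsilon|^2u_\epsilon+r_\epsilon,\qquad\|r_\epsilon\|_{L^\infty_TL^2}\le C\epsilon .
\]
Using $\p_tv_\epsilon=\p_xh_\epsilon$, we get
\[
\frac d{dt}E(u_\epsilon,v_\epsilon)=-\int h_\epsilon\,(|u_\epsilon|^2)_x-2\operatorname{Re}\int r_\epsilon\,\p_t\bar u_\epsilon .
\]
Now $\epsilon\|\p_tu_\epsilon\|_2\le\epsilon\|\p_x^2u_\epsilon\|_2+C\epsilon$. This is uniformly bounded, and it tends to zero for each $t$ because $u_x(t)\in L^2$. By dominated convergence,
\[
E\Big|_0^t=-\int_0^t\!\!\int h\rho_x=\int_0^t\!\!\int f(v)\rho_x .\qedhere
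\]
\end{proof}

To allow long waves which do not decay, fix $K\ge0$ and put
\[
s^\flat=\max\{-K,\min\{s,K\}\},\qquad s^\sharp=s-s^\flat .
\]
For $c\in\R$ define
\[
\psi(s)=cs-f(s),\qquad\eta(s)=\int_0^s\bigl(\psi(\xi)-\psi(\xi^\flat)\bigr)d\xi ,
\]
and
\begin{equation}\label{Lyap}
\cL(u,v)=E(u,v)+cP(u)+\int\eta(v)\,dx .
\end{equation}

\begin{proposition}\label{mono}
Let $(u,v)$ be an entropy solution on $[0,T]$ with $v_0^\sharp\in L^2$. Suppose that $v$ takes its values in a compact interval $I\supset[-K,K]$ on which $f'\le c$. Then, for $0\le t\le T$,
\[
\cL(u(t),v(t))\le\cL(u_0,v_0)+\max_{[-K,K]}|\psi|\int_0^t\|\rho_x\|_1 .
\]
In particular, $\cL(u(t),v(t))\le\cL(u_0,v_0)$ if $K=0$.
\end{proposition}

\begin{proof}
On $I$ the function $\eta$ is $C^1$, convex and nonnegative, and $\eta(s)\le C(s^\sharp)^2$. We may use it in \eqref{ent}, after extending it convexly outside $I$. The flux $q(s)=\int_0^s\eta'f'$ satisfies $|q|\le\Lambda\eta$ on $I$, where $\Lambda=\max_I|f'|$.

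Test \eqref{ent} with $\chi_\epsilon=\exp(-\epsilon\sqrt{1+x^2})$. The function $Z(t)=\int\eta(v(t))\chi_\epsilon$ satisfies
\[
Z(t)\le Z(0)+\epsilon\Lambda\int_0^tZ+\int_0^t\!\!\int\eta'(v)\rho_x\chi_\epsilon .
\]
Since $\rho_x\in L^1(Q_T)$, Gronwall's lemma bounds $Z$ uniformly in $\epsilon\le1$. In the limit $\epsilon\to0$,
\[
\int\eta(v)\Big|_0^t\le\int_0^t\!\!\int\bigl(\psi(v)-\psi(v^\flat)\bigr)\rho_x .
\]
By Lemma \ref{bal}, $(E+cP)\big|_0^t=-\int_0^t\!\int\psi(v)\rho_x$. Adding the two relations proves the claim.
\end{proof}

\subsection{A bound for the amplitude of the long wave}
The maximum principle would require a bound for $\rho_x$ in $L^1_TL^\infty$. The next lemma uses the nonlinearity of $f$ to replace this norm by one close to $L^\infty_TL^1$.

\begin{lemma}\label{DG}
Let $0<\theta\le1/2$, and let $v$ be an entropy solution on $Q_T$ with source $g\in L^1_TL^\infty$. Suppose that $v_0\le k$, that $v\le A$, and that $|f''|\ge\kappa>0$ on $[k,A]$. Put
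\[
\Lambda=\|g\|_{L^\infty_TL^{1/(1-\theta)}},\qquad m(l)=\sup_{0\le t\le T}\int(v(t)-l)_+\,dx ,
\]
and assume that $\Lambda$ and $m(k)$ are finite. If $d>0$ and
\begin{equation}\label{DGc}
\kappa d^{2+\theta}\ge2^7\,8^{1/\theta}\Lambda\,m(k)^\theta ,
\end{equation}
then $v\le k+d$ on $Q_T$.
\end{lemma}

\begin{proof}
We first show that, for $l\ge k$ and $b>0$,
\begin{equation}\label{step}
m(l+2b)\le\frac{2\Lambda}{\kappa b^{2+\theta}}\,m(l)^{1+\theta}.
\end{equation}
We may assume that $m(l)>0$ and $l+b\le A$, since otherwise the left side vanishes. Fix $t\in(0,T]$, and put
\[
\tau=\frac{2m(l)}{\kappa b^2},\qquad s=\max\{0,t-\tau\}.
\]
Let $\bar v$ be the entropy solution without source on $[s,t]$ such that $\bar v(s)=\max\{v(s),l+b\}$. Its values lie in $[l+b,A]$.

We claim that $\bar v(t)\le l+2b$. If $s=0$, this holds because $\bar v\equiv l+b$. Otherwise $t-s=\tau$. The function $\phi=\bar v(t)-l-b$ is nonnegative, and $\int\phi\le m(l)$ by Lemma \ref{K}(b). By Lemma \ref{K}(c), one of $\pm\phi_x$ is at most $1/(\kappa\tau)$. If $\phi$ takes the value $H$ at a Lebesgue point, its graph therefore lies above a triangle of height $H$ and base $\kappa\tau H$. Hence $\kappa\tau H^2/2\le m(l)$, that is, $H\le b$. This proves the claim.

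Since $v(s)\le\bar v(s)$ and $\{v\ge\bar v\}\subset\{v\ge l+b\}$, Lemma \ref{K}(b) now gives
\[
\int(v(t)-l-2b)_+\le\int(v-\bar v)_+(t)\le\int_s^t\!\!\int_{\{v\ge l+b\}}|g|\le\tau\Lambda\Bigl(\frac{m(l)}b\Bigr)^\theta .
\]
The last step uses the inequalities of H\"older and Chebyshev. This proves \eqref{step}.

Take $l_j=k+d(1-2^{-j})$, $b_j=2^{-j-2}d$ and $m_j=m(l_j)$. Then
\[
m_{j+1}\le2^7\,8^j\,\frac{\Lambda}{\kappa d^{2+\theta}}\,m_j^{1+\theta}.
\]
By \eqref{DGc} and induction, $m_j\le8^{-j/\theta}m_0$. Hence $m(k+d)=0$.
\end{proof}

\subsection{Proof of Theorem \ref{T2}}
For the first assertion take $K=\|v_0\|_\infty$, and for the second take $K=0$. In both cases $v_0^\sharp\in L^2$. Constants may depend on $f$, $\beta$ and bounds for $\|u_0\|_{H^1}$, $\|v_0\|_\infty$ and $\|v_0^\sharp\|_2$, but not on $T$. Fix $T<T^*$ and put
\[
A=\max\{1,\|v\|_{L^\infty(Q_T)}\},\qquad c=1+\max_{[-A,A]}(f')_+ .
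\]
By \eqref{F}, $c\le CA^p$.

\smallskip
\emph{Step 1: the short wave.} We have $\psi'\ge1$ on $[-A,A]$, so $\eta(v)\ge\frac12(v^\sharp)^2$. On $[-\|v_0\|_\infty,\|v_0\|_\infty]$ we have $\psi'\le Cc$. Hence
\[
\cL(u_0,v_0)\le Cc,\qquad\max_{[-K,K]}|\psi|\le CcK .
\]
Conservation of $\|u\|_2$ gives $\|u\|_\infty^2+\|u\|_4^4\le C\|u_x\|_2$ and $|P|\le C\|u_x\|_2$. Moreover,
\[
\Bigl|\int v\rho\Bigr|\le K\|u\|_2^2+\tfrac14\|v^\sharp\|_2^2+\|u\|_4^4 .
\]
Therefore
\[
\cL(u,v)\ge\tfrac12\|u_x\|_2^2+\tfrac14\|v^\sharp\|_2^2-Cc^2 .
\]
By Proposition \ref{mono}, the number
\[
N=1+\sup_{0\le t\le T}\bigl(\|u_x(t)\|_2+\|v^\sharp(t)\|_2\bigr)
\]
is finite. Since $\|\rho_x\|_1\le CN$, it satisfies $N^2\le C(c^2+cKTN)$. Thus
\begin{equation}\label{N}
N\le CA^p(1+KT).
\end{equation}

\emph{Step 2: the long wave.} Fix $\theta\in(0,1/2]$ such that $p(1+3\theta)<r+2$. Suppose that $A\ge\max\{2,2s_0,4\|v_0\|_\infty\}$. We apply Lemma \ref{DG} with $k=A/2$ and $d=A/4$, both to $v$ and to $-v$. The latter has flux $-f(-s)$ and source $-\rho_x$. In both cases we may take $\kappa=A^r/C$.

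From $\|\rho_x\|_1\le CN$ and $\|\rho_x\|_2\le CN^{3/2}$ we obtain
\[
\Lambda\le\sup_t\|\rho_x\|_1^{1-2\theta}\|\rho_x\|_2^{2\theta}\le CN^{1+\theta}.
\]
Where $|v|>A/2$ we have $|v^\sharp|\ge A/4$, so $m(A/2)\le4N^2/A$. If \eqref{DGc} held for both signs, we would get $|v|\le3A/4$, contrary to the definition of $A$. So it fails for one sign, and by \eqref{N},
\[
A^{r+2}\le CN^{1+3\theta}\le CA^{p(1+3\theta)}(1+KT)^{1+3\theta}.
\]
By the choice of $\theta$, it follows that $A\le C(1+KT)^{\ell_0}$, where $\ell_0$ depends only on $p$ and $r$. The same bound is obvious when $A<\max\{2,2s_0,4\|v_0\|_\infty\}$.

Together with \eqref{N} and Remark \ref{cont}, this gives $T^*=\infty$ and the polynomial bound. When $K=0$ we have $v^\sharp=v$, and the bounds for $A$ and $N$ are independent of $T$. \qed

\begin{remark}
The local theory uses the $L^4_TL^\infty$ estimate, which fails on the torus. We make no claim about the periodic problem, or about global existence when \eqref{F} is dropped.
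\end{remark}

\section{Existence of travelling wave solutions}

From now on $f(v)=av^2$, $a>0$, $\beta\le0$ and $c>0$. Substitute \eqref{tw} into \eqref{B}, with $\Phi=e^{icx/2}\varphi$ and decaying real profiles $\varphi$, $\Psi$. We obtain
\[
\varphi''-\sigma\varphi=\Psi\varphi+\beta\varphi^3,\qquad a\Psi^2-c\Psi=\varphi^2 .
\]
The second equation is solved by $\Psi=n(\varphi^2)$, where
\[
n(\rho)=\frac{c-\sqrt{c^2+4a\rho}}{2a},\qquad\rho\ge0 .
\]
This function is nonpositive and convex, and $-1/c\le n'<0$. Put
\[
W(\rho)=-\int_0^\rho\bigl(n(s)+\beta s\bigr)ds,\qquad
\lambda(\rho)=\frac{W(\rho)}\rho=-\int_0^1\bigl(n(s\rho)+\beta s\rho\bigr)ds .
\]
Then $\lambda$ is a smooth concave bijection of $[0,\infty)$ with $\lambda'>0$, and $0\le W(\rho)\le C\rho^2$. The first equation becomes
\begin{equation}\label{ode}
\varphi''-\sigma\varphi+W'(|\varphi|^2)\varphi=0 .
\end{equation}
This is the Euler--Lagrange equation, at fixed $L^2$ norm, of
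\[
J(\varphi)=\int\bigl(|\varphi'|^2-W(|\varphi|^2)\bigr)dx .
\]

\begin{theorem}\label{waves}
The following assertions hold.
\begin{enumerate}
\item For each $\sigma>0$, equation \eqref{ode} has a positive, even, exponentially decaying solution $\varphi_\sigma$. If \eqref{ode}, with $\sigma\in\R$, has a nonzero complex solution in $H^1$, then $\sigma>0$ and the solution is $e^{i\gamma}\varphi_\sigma(\cdot-x_0)$ for some $\gamma$, $x_0$.
\item The map $\sigma\mapsto\|\varphi_\sigma\|_2$ is strictly increasing.
\item The function $\varphi_\sigma$ minimizes $J$ among functions with the same $L^2$ norm. If $\|\phi_j\|_2\to\|\varphi_\sigma\|_2$ and $\limsup J(\phi_j)\le J(\varphi_\sigma)$, then
\[
\inf_{\gamma,x_0}\|\phi_j-e^{i\gamma}\varphi_\sigma(\cdot-x_0)\|_{H^1}\longrightarrow0 .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Let $\varphi_\sigma$ be the solution with $\varphi(0)=\lambda^{-1}(\sigma)^{1/2}$ and $\varphi'(0)=0$. It satisfies
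\begin{equation}\label{first}
|\varphi'|^2=|\varphi|^2\bigl(\sigma-\lambda(|\varphi|^2)\bigr).
\end{equation}
As a function of $\varphi$, the right side has a simple zero at $\varphi(0)$ and a double zero at $0$, and it is positive in between. This gives the stated properties.

Conversely, an $H^1$ solution satisfies \eqref{first} and $\operatorname{Im}(\bar\varphi\varphi')=0$, since both first integrals vanish at infinity. At a maximum point of $|\varphi|$ we thus have $\varphi'=0$ and $\sigma=\lambda(|\varphi|^2)>0$. Uniqueness for \eqref{ode} identifies the solution.

(2) By \eqref{first},
\[
\|\varphi_\sigma\|_2^2=\int_0^{\lambda^{-1}(\sigma)}\frac{d\rho}{\sqrt{\sigma-\lambda(\rho)}}=\sqrt\sigma\int_0^1\frac{(\lambda^{-1})'(\sigma s)}{\sqrt{1-s}}\,ds .
\]
Since $\lambda$ is concave and increasing, $(\lambda^{-1})'$ is positive and nondecreasing.

(3) We follow Cazenave and Lions \cite{CL}. Let $\mu=\|\varphi_\sigma\|_2^2$, and let $I$ be the infimum of $J$ on $\{\|\phi\|_2^2=\mu\}$. On bounded sets of $L^2$ we have $J(\phi)\ge\|\phi'\|_2^2-C\|\phi'\|_2$. Hence $I$ is finite and minimizing sequences are bounded in $H^1$. Testing with $\nu^{1/2}\varphi_\sigma(\nu x)$ for small $\nu$ shows that $I<0$, because $\lambda'(0)>0$.

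A minimizing sequence $\phi_j$ therefore cannot tend to zero in $L^\infty$. After translations, a subsequence converges weakly in $H^1$, and locally uniformly, to some $\phi\ne0$. On bounded sets of $\mathbb C^2$,
\[
\bigl|W(|z+\zeta|^2)-W(|z|^2)-W(|\zeta|^2)\bigr|\le C|z||\zeta| .
\]
Consequently
\[
J(\phi_j)=J(\phi)+J(\phi_j-\phi)+o(1),\qquad\|\phi_j-\phi\|_2^2\to\mu-\|\phi\|_2^2 .
\]
Since $\lambda$ is strictly increasing, $J(\nu\chi)<\nu^2J(\chi)$ for $\nu>1$ and $\chi\ne0$. Thus $J(\chi)>I\|\chi\|_2^2/\mu$ whenever $0<\|\chi\|_2^2<\mu$. If $\|\phi\|_2^2<\mu$, we apply this to $\phi$ and to $\phi_j-\phi$ and obtain $I>I$.

So $\phi_j\to\phi$ in $L^2$. It follows that $\phi$ is a minimizer and that the convergence holds in $H^1$. The minimizer solves \eqref{ode} with some multiplier. By (1) and (2), it is $e^{i\gamma}\varphi_\sigma(\cdot-x_0)$.

Finally, a sequence as in (3) is bounded in $H^1$, and it becomes minimizing after normalization in $L^2$. The argument above applies to each of its subsequences.
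\end{proof}

\section{Stability of travelling waves}

Let $\cL$ be the functional \eqref{Lyap} with $K=0$ and with $c$ equal to the speed of the wave, so that
\[
\eta(s)=\tfrac c2s^2-\tfrac a3s^3 .
\]
In \cite{ACH} the long wave is eliminated from the second variation by completing a square. Here convexity of $\eta$ plays that role. It holds only below $c/(2a)$, and Lemma \ref{DG} will keep the solution there.

\begin{lemma}\label{coer}
Let $0<k_1<c/(2a)$. For every $\varepsilon>0$ there is $\delta_1>0$ with the following property. If $u\in H^1$, $v\in L^2\cap L^\infty$, $v\le k_1$ and
\[
\bigl|\|u\|_2-\|\Phi\|_2\bigr|\le\delta_1,\qquad\cL(u,v)\le\cL(\Phi,\Psi)+\delta_1 ,
\]
then $\operatorname{dist}(u,v)\le\varepsilon$.
\end{lemma}

\begin{proof}
We have $\eta'(n(\rho))=-\rho$. Differentiation in $\rho$ then shows that
\[
\eta(n(\rho))+\rho\,n(\rho)+\tfrac\beta2\rho^2=-W(\rho).
\]
Since $\eta''\ge c-2ak_1>0$ on $(-\infty,k_1]$, Taylor's formula gives
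\[
\eta(v)+\rho v+\tfrac\beta2\rho^2\ge-W(\rho)+\tfrac12(c-2ak_1)\bigl(v-n(\rho)\bigr)^2 .
\]
For $u=e^{icx/2}\phi$ we also have $\|u_x\|_2^2+cP(u)=\|\phi_x\|_2^2-\frac{c^2}4\|\phi\|_2^2$. Hence
\begin{equation}\label{sq}
\cL(u,v)+\tfrac{c^2}4\|u\|_2^2\ge J(\phi)+\tfrac12(c-2ak_1)\|v-n(|\phi|^2)\|_2^2 ,
\end{equation}
with equality at $(\Phi,\Psi)$, where the right side is $J(\varphi_\sigma)$.

Consider a sequence $(u_j,v_j)$ satisfying the hypotheses with $\delta_1\to0$. By \eqref{sq} and Theorem \ref{waves}(3), $\phi_j\to\varphi_\sigma$ in $H^1$ after phase shifts and translations. Then $J(\phi_j)\to J(\varphi_\sigma)$, and \eqref{sq} gives $v_j-n(|\phi_j|^2)\to0$ in $L^2$. As $n$ is Lipschitz, $\operatorname{dist}(u_j,v_j)\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Fix $k<k_1<c/(2a)$ and put $d=(k_1-k)/2$. It suffices to consider small $\varepsilon\le1$. Since $\Psi\le0$, the data satisfy $v_0\le k$. They are also uniformly bounded, so for $\delta\le1$,
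\[
|\cL(u_0,v_0)-\cL(\Phi,\Psi)|\le C\delta .
\]
Choose $\delta$ so that the data satisfy the hypotheses of Lemma \ref{coer}. By Theorem \ref{T2} the solution is global, and $v(t)\in L^2\cap L^\infty$ for all $t$.

Let $\mathcal T$ be the set of those $T\ge0$ such that $v(t)\le k_1$ for $0\le t\le T$. It is an interval containing $0$, and it is closed because $v$ is continuous in $L^1_{loc}$.

Let $T\in\mathcal T$. Proposition \ref{mono}, conservation of $\|u\|_2$ and Lemma \ref{coer} give
\begin{equation}\label{close}
\operatorname{dist}(u(t),v(t))\le\varepsilon,\qquad0\le t\le T .
\end{equation}
Hence $\|\rho_x\|_{L^\infty_TL^2}\le C$, with $C$ independent of $T$ and $\varepsilon$. Since $\Psi\le0$, we also have $\|v(t)_+\|_2\le\varepsilon$, and so $m(k)\le\varepsilon^2/k$. For small $\varepsilon$, condition \eqref{DGc} therefore holds with $\theta=1/2$ and $\kappa=2a$. Lemma \ref{DG} yields $v\le k+d$ on $Q_T$.

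By Lemma \ref{K}(a), for $t>T$,
\[
v(t)\le k+d+\int_T^t\|\rho_x\|_\infty .
\]
By Theorem \ref{T1}(b), the right side is less than $k_1$ when $t$ is close to $T$. Thus $\mathcal T=[0,\infty)$, and \eqref{close} holds for all $t\ge0$.
\end{proof}

\end{document}
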